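\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Spanning Closed Trails in Essentially 6-edge-connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is collapsible if every even set of vertices is the set of odd-degree vertices of some connected spanning subgraph. In 1995, Chen and Lai conjectured that every $3$-edge-connected, essentially $6$-edge-connected graph is collapsible. We prove this for all graphs in which no vertex of degree $3$ has two neighbors of degree $5$, and in fact under a weaker hypothesis. The full conjecture remains open. The graphs that we cover can be linearly many edges short of having two edge-disjoint spanning trees, so the usual sufficient condition does not apply to them. We extend that condition by adding a term to the Nash-Williams--Tutte partition inequality. The proof uses modules over an exterior algebra in characteristic $2$.
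\end{abstract}

\textbf{Keywords.} collapsible graph, supereulerian graph, essential edge-connectivity.

\section{Introduction}

\subsection{Collapsible graphs}

A graph is \emph{supereulerian} if it has a spanning closed trail, or equivalently a connected spanning subgraph with all degrees even. A graph $G$ is \emph{collapsible} if, for every $R\subseteq V(G)$ of even size, $G$ has a connected spanning subgraph whose set of odd-degree vertices is $R$. Taking $R=\emptyset$ shows that collapsible graphs are supereulerian, and so they have nowhere-zero $4$-flows. Jaeger~\cite{J79} proved that every graph with two edge-disjoint spanning trees is supereulerian, and Catlin~\cite{C88} proved that every such graph is collapsible. By the theorem of Nash-Williams~\cite{N61} and Tutte~\cite{T61}, this covers all $4$-edge-connected graphs.

The problem is much harder once we allow \emph{cubic} vertices, that is, vertices of degree $3$. A graph is \emph{essentially $k$-edge-connected} if every edge cut whose two sides each span an edge has size at least $k$. Chen and Lai~\cite[Conjecture~8.6]{CL95} proposed the following.

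\begin{conjecture}\label{conj:CL}
Every $3$-edge-connected, essentially $6$-edge-connected graph is collapsible.
\end{conjecture}

The Petersen graph shows that $6$ cannot be replaced by $4$. In 1991, Zhan~\cite{Z91} proved that every $3$-edge-connected, essentially $7$-edge-connected graph has two edge-disjoint spanning trees, so the statement holds with $7$ in place of $6$. In 1996, Catlin, Han, and Lai~\cite{CHL96} treated graphs that are at most two edges short of having two such trees. In 2012, Kaiser and Vr\'ana~\cite{KV12} proved that $5$-connected line graphs of minimum degree at least $6$ are Hamiltonian. For the graphs in Conjecture~\ref{conj:CL}, this gives a closed trail that contains an end of every edge, but the trail may miss cubic vertices. In 2014, Yang, Lai, Li, and Guo~\cite{YLLG14} proved results that imply the conjecture for graphs with at most $24$ cubic vertices, and for simple graphs in which the ends of every edge have degree sum at least $9$.

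The last hypothesis forbids a cubic vertex from having any neighbor of degree $5$. We allow such neighbors, and we need no bound on the number of cubic vertices. Call a vertex \emph{critical} if it has degree $5$ and at least four cubic neighbors. A cubic neighbor of a critical vertex is \emph{private} if it is adjacent to no other critical vertex.

\begin{theorem}\label{thm:six}
Let $G$ be a $3$-edge-connected, essentially $6$-edge-connected graph. If all but at most eight of its critical vertices have at least four private cubic neighbors, then $G$ is collapsible.
\end{theorem}

\begin{corollary}\label{cor:six}
Conjecture~\ref{conj:CL} holds for every graph in which no cubic vertex has two neighbors of degree $5$.
\end{corollary}

We do not prove Conjecture~\ref{conj:CL} in full. The remaining case is that in which many critical vertices share their cubic neighbors, as in a bipartite graph with degree $3$ on one side and degree $5$ on the other.

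Corollary~\ref{cor:six} cannot be proved by packing spanning trees. Take a $6$-regular, $6$-edge-connected graph $H$ on $5m$ vertices and subdivide each edge once. Divide the $15m$ new vertices into groups of five, and join each group to one further vertex. A cut that separates $V(H)$ has size at least $6$. A set consisting of $a$ subdivision vertices and $b$ further vertices is left by at least $2a+|5b-a|$ edges, which is at least $6$ when $a+b\ge 2$. So Corollary~\ref{cor:six} applies to the resulting graph. But this graph has $23m$ vertices and only $45m$ edges, while two spanning trees need $46m-2$.

\subsection{Spiders and the weight function}

For a partition $\cP$ of $V(G)$, let $e(\cP)$ be the number of edges joining different parts. The Nash-Williams--Tutte theorem says that $G$ has two edge-disjoint spanning trees if and only if $e(\cP)\ge 2(|\cP|-1)$ for all $\cP$. One tree then provides connectivity, and the other corrects parities. Near a cubic vertex this division of labor is wasteful, since the choice of which two edges to use there can serve both purposes. This idea is already present in the work of Kaiser and Vr\'ana~\cite{KV12}, who treat cubic vertices as hyperedges. We show that each copy of the following configuration is worth one extra edge.

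\begin{definition}\label{def:spider}
A \emph{spider} consists of a vertex of some degree $d\ge 2$, called its \emph{head}, and $d-1$ cubic neighbors of the head, called its \emph{legs}. A family of spiders is \emph{separated} if the spiders are vertex-disjoint and their union spans no edges other than a single edge from each leg to its head.
\end{definition}

\begin{definition}\label{def:weight}
Let $\cS$ be a separated family of spiders in $G$, and let $\cP$ be a partition of $V(G)$. A spider is \emph{scattered} if each of its vertices forms a part of $\cP$ by itself. Let $s(\cP)$ be the number of scattered spiders in $\cS$. The \emph{weight} of $\cP$ is
\[
w_{\cS}(\cP):=e(\cP)+s(\cP)-2(|\cP|-1).
\]
\end{definition}

Our main theorem follows. When $\cS$ is empty, it is the theorem of Catlin mentioned above.

\begin{theorem}\label{thm:main}
Let $\cS$ be a separated family of spiders in a graph $G$. If $w_{\cS}(\cP)\ge 0$ for every partition $\cP$ of $V(G)$, then $G$ is collapsible.
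\end{theorem}

A spider can be used in two ways. It can carry connections through its head, or it can join the two outer neighbors of each leg. Different partitions call for different uses, so we do not choose between them. Instead we encode all the choices in a graded module, and reduce Theorem~\ref{thm:main} to showing that a product of operators on this module is nonzero. That can be checked one partition at a time.

Section~\ref{sec:prelim} contains the algebraic tools. In Section~\ref{sec:six} we deduce Theorem~\ref{thm:six} from Theorem~\ref{thm:main} by discharging. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and may have parallel edges. For $X\subseteq V(G)$, we write $d(X)$ for the number of edges with exactly one end in $X$. Throughout, $K$ is an algebraically closed field of characteristic $2$.

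\subsection{Graded modules}

Let $Z$ be a finite-dimensional vector space over $K$. A \emph{$Z$-module} is a finite-dimensional graded vector space $M=\bigoplus_i M^i$ with a linear map $Z\to\operatorname{End}(M)$, under which each $z\in Z$ raises degrees by $1$ and satisfies $z^2=0$. These operators commute, since $(y+z)^2=0$. Thus $M$ is a graded module over the exterior algebra $\Lambda(Z)$. It is \emph{free} if it is a direct sum of copies of $\Lambda(Z)$, with degrees shifted.

For a subspace $Y\subseteq Z$, let $\tau_Y$ be the product of the elements of a basis of $Y$. This is well defined up to a nonzero scalar. Tensor products are taken over $K$, with $z(m\otimes m')=zm\otimes m'+m\otimes zm'$.

Each $z\in Z$ makes $M$ into a cochain complex. Let $h(M,z)$ be the least degree in which this complex is not exact, or $\infty$ if there is none. The K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
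h(M\otimes M',z)=h(M,z)+h(M',z).
\end{equation}
We use the following standard facts. The first holds because $\Lambda(Z)$ is self-injective with socle $K\tau_Z$, the second because it is a Hopf algebra, and the third by inspecting a monomial basis.

\begin{proposition}\label{prop:free}
Let $M$ be a $Z$-module.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We can write $M=P\oplus M'$, where $P$ is a free submodule and $M'$ is a graded submodule with $\tau_ZM'=0$.
\item If $P$ is free, then so is $P\otimes M$.
\item If $P$ is free, then $h(P,z)=\infty$ for all $z\neq 0$, and $\tau_ZP$ is the set of elements of $P$ killed by all of $Z$.
\end{enumerate}
\end{proposition}

\subsection{A nonvanishing lemma}

The next lemma is a form of the acyclicity lemma of Peskine and Szpiro~\cite{PS73}, applied to the Bernstein--Gelfand--Gelfand complex~\cite{BGG78} of $M$. Keevash~\cite{K26}, building on work of Yu, used an argument of this kind to prove the Additive Basis Conjecture; Zhou also gave such a proof (see~\cite{K26}). Like Keevash, we cancel linear factors one at a time.

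\begin{lemma}\label{lem:nonvanishing}
Let $M$ be a $Z$-module with $M^i=0$ for all $i<i_0$. Suppose that for every integer $j\ge0$, the set $\{z\in Z: h(M,z)\le i_0+j\}$ is contained in a finite union of subspaces of dimension at most $j$. Then $\tau_Z$ is injective on $M^{i_0}$.
\end{lemma}

\begin{proof}
By shifting degrees, we assume $i_0=0$. For a subspace $Y\subseteq Z$ with basis $y_1,\dots,y_k$, let $C_Y$ be the complex $K[s_1,\dots,s_k]\otimes M$, graded by the degrees of $M$, with differential $\sum_\ell s_\ell y_\ell$. We regard the $s_\ell$ as coordinates on $Y$. We show by induction on $k$ that
\begin{equation}\label{eq:acyclic}
H^i(C_Y)=0\qquad\text{for all } i<k.
\end{equation}
This is clear for $i<0$, so fix $i$ with $0\le i<k$.

Let $\lambda$ be a nonzero linear form on $Y$, with kernel $Y'$. The exact sequence
\[
0\longrightarrow C_Y\xrightarrow{\ \lambda\ }C_Y\longrightarrow C_{Y'}\longrightarrow 0
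\]
shows that the kernel of $\lambda$ on $H^i(C_Y)$ is a quotient of $H^{i-1}(C_{Y'})$, which is zero by induction. So every nonzero linear form acts injectively on $H^i(C_Y)$.

Since $i<k$, the hypothesis gives a product $q$ of nonzero linear forms on $Y$ such that $h(M,y)>i$ whenever $q(y)\ne0$. A complex of finitely generated free modules over a local ring is exact in each degree in which its reduction to the residue field is exact. Thus the localization of $H^i(C_Y)$ at each such point $y$ is zero. By the Nullstellensatz, some power of $q$ kills $H^i(C_Y)$. As $q$ acts injectively, \eqref{eq:acyclic} follows.

Now take $Y=Z$, and suppose $\tau_Zm=0$ for some nonzero $m\in M^0$. Choose a nonzero element $m'=y_{\ell_1}\cdots y_{\ell_i}m$ with $i$ as large as possible. Then $i<k$, and $m'$ is killed by all of $Z$. So $1\otimes m'$ is a cycle of $C_Z$ in degree $i$. It is not a boundary, since every boundary vanishes at $s_1=\dots=s_k=0$. This contradicts~\eqref{eq:acyclic}.
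\end{proof}

\section{Proof of Theorem~\ref{thm:six}}\label{sec:six}

Here we take Theorem~\ref{thm:main} for granted. Let $G$ be as in Theorem~\ref{thm:six}. If $\cP$ has $t$ parts and $2\le t\le 4$, then $e(\cP)\ge 3t/2\ge 2(t-1)$. So partitions with at most four parts have nonnegative weight, whatever the family $\cS$. In particular, we may assume $|V(G)|\ge5$.

If $X$ and its complement each have at least two vertices, then $d(X)\ge6$. Indeed, either both sides span an edge, or one side is an independent set of at least two vertices, each of degree at least $3$. Applying this to pairs of adjacent vertices shows that every neighbor of a cubic vertex has degree at least $5$. It also shows that a cubic vertex and a vertex of degree $5$ are joined by at most one edge.

Let $I$ be the set of critical vertices with at least four private cubic neighbors. Each vertex of $I$ has at most one edge to a noncubic vertex, so the edges of $G[I]$ form a matching. Call one end of each of these edges a \emph{partner}. Make every other vertex of $I$ the head of a spider, with four of its private cubic neighbors as legs. No two heads are adjacent, no two legs are adjacent, and each leg has just one edge to a head. So these spiders form a separated family $\cS$.

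Let $\cP$ be a partition with at least five parts. Give each part $X$ the charge $d(X)-4$, and give $2$ more to the head of each scattered spider. The total charge is $2w_{\cS}(\cP)-4$. Call a part $X$ \emph{rich} if $d(X)\ge6$; every part that is not a singleton is rich. We move charge by the following rules.

\medskip\noindent
\textbf{Rule (A).} \emph{Each rich part sends $\frac13$ along every edge leaving it.}

\medskip\noindent
\textbf{Rule (B).} \emph{Each singleton head sends $\frac13$ along every incident edge, except those going to its legs that lie in rich parts.}

\medskip\noindent
\textbf{Rule (C).} \emph{Each other singleton of degree $5$ sends $\frac13$ to every adjacent cubic singleton.}
\medskip

A rich part $X$ ends with at least $\frac23d(X)-4\ge0$. A cubic singleton receives $\frac13$ along each of its edges, so it ends with $0$. A singleton of degree $4$ sends nothing. It remains to consider a singleton $\{v\}$ of degree $5$.

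\begin{itemize}[itemsep=0pt]
\item If $v$ is not critical, then it ends with at least $1-\frac33=0$.
\item If $v$ is the head of a scattered spider, then it ends with at least $3-\frac53>0$.
\item If $v$ is the head of a spider that is not scattered, then one of its legs lies in a rich part. So $v$ ends with at least $1-\frac43+\frac13=0$.
\item If $v$ is a partner, then the adjacent head either is a singleton or lies in a rich part. In both cases $v$ receives $\frac13$, so it ends with at least $1-\frac43+\frac13=0$.
\item Otherwise $v$ is one of at most eight exceptional vertices, and it ends with at least $1-\frac53=-\frac23$.
\end{itemize}

Hence $2w_{\cS}(\cP)-4\ge-\frac{16}3$, that is, $w_{\cS}(\cP)\ge-\frac23$. Since the weight is an integer, it is nonnegative. By Theorem~\ref{thm:main}, $G$ is collapsible. \qed

\section{Main theorem}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Fix $G$ and $\cS$ as in its statement, and fix $R\subseteq V(G)$ of even size. Let $U$ be the set of vertices that lie in no spider, and let $B$ consist of $U$ and the heads. Each leg has two edges to $U$, so $U\ne\emptyset$. Fix a root $r\in U$.

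A \emph{link} is either an edge of $G[B]$ or a leg. The \emph{ends} of a leg are the other ends of its three edges, listed with multiplicity. Since $\cS$ is separated, all ends of a link lie in $B$, and at most one of them is a head. A head of degree $d$ is an end of exactly $d$ links: its $d-1$ legs and one edge.

\subsection{From subgraphs to modules}

Let $Z$ be the space of maps $z\colon B\to K^2$ with $z(r)=0$. For a link $e$ with ends $a_1,\dots,a_k$, let $Q_e$ be the quotient of $(K^2)^k$ by the constant tuples. Write $z|_e$ for the class of $(z(a_1),\dots,z(a_k))$ in $Q_e$. So $z|_e=0$ exactly when $z$ is constant on the ends of $e$.

For a leg $e$, define a nondegenerate symmetric bilinear form on $K^2$ by
\[
\beta_e(s,t):=\begin{cases}s_1t_2+s_2t_1&\text{if } e\notin R,\\ s_1t_1+s_2t_2&\text{if } e\in R.\end{cases}
\]
For $p,p'\in(K^2)^3$, let $\langle p,p'\rangle_e:=\sum_{i\ne j}\beta_e(p_i,p'_j)$. As the characteristic is $2$, this form is alternating and vanishes when either argument is constant. So it is defined on $Q_e$.

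We give each link $e$ a $Z$-module $A_e$. If $e$ is an edge, then $A_e:=K\oplus Q_e$, in degrees $0$ and $1$, with $z\cdot1=z|_e$. If $e$ is a leg, then $A_e:=K\oplus Q_e\oplus K$, in degrees $0$, $1$, and $2$, with $z\cdot1=z|_e$ and $z\cdot p=\langle z|_e,p\rangle_e$ for $p\in Q_e$. Here $1$ always denotes the generator in degree $0$. In both cases,
\begin{equation}\label{eq:link}
h(A_e,z)\ge1\qquad\text{whenever } z|_e\ne0.
\end{equation}
Let $A:=\bigotimes_eA_e$, where $e$ ranges over all links.

To relate $A$ to subgraphs of $G$, we replace elements of a group algebra by their lowest-degree terms, a device that goes back to Olson~\cite{O69}.

\begin{lemma}\label{lem:encode}
If $\tau_Z\cdot1\ne0$ in $A$, then $G$ has a connected spanning subgraph whose set of odd-degree vertices is $R$.
\end{lemma}

\begin{proof}
Let $\Gamma:=K[x_v,y_v: v\in B\setminus\{r\}]/(x_v^2,y_v^2)$, and put $x_r=y_r=0$. Let $g_v:=1+x_v$, so that $g_v^2=1$. For each link we list some elements of $\Gamma$, called its \emph{terms}. Each term \emph{selects} a set of edges of $G$. When a link has ends $a_1,\dots,a_k$, we shorten $x_{a_i},y_{a_i},g_{a_i}$ to $x_i,y_i,g_i$.

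\begin{itemize}[itemsep=0pt]
\item An edge has the term $1$, which selects nothing, and the terms $g_1g_2$ and $g_1g_2(y_1+y_2)$, which select the edge.
\item A leg not in $R$ has the terms $g_ig_j$ and $g_ig_j(y_i+y_j)$, for $i\ne j$. These select its $i$th and $j$th edges.
\item A leg in $R$ has the terms $g_i$, where $g_i$ selects its $i$th edge. Its other terms are the products of $g_1g_2g_3$ with any number of factors $y_i+y_j$. These select all three of its edges.
\end{itemize}

Call a homogeneous element $p\in\Gamma$ \emph{available} for $e$ if some linear combination of the terms of $e$ equals $p$ plus monomials of higher degree. Clearly $1$ is available, and so is every linear combination of the elements $x_i+x_j$ and $y_i+y_j$. For a leg $e$, let
\[
q_e:=\begin{cases}\sum_{i\ne j}x_iy_j&\text{if } e\notin R,\\[2pt] \sum_{i<j}(x_ix_j+y_iy_j)&\text{if } e\in R.\end{cases}
\]
This element is also available. In the two cases, we use respectively
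\[
\sum_{i<j}g_ig_j(y_i+y_j)\qquad\text{and}\qquad g_1+g_2+g_3+g_1g_2g_3\bigl(1+(y_1+y_2)(y_1+y_3)\bigr).
\]

List the variables of $\Gamma$ as $\xi_1,\dots,\xi_n$, and let $z_1,\dots,z_n$ be the corresponding basis of $Z$. Thus $x_v$ corresponds to the map that is $(1,0)$ at $v$ and zero elsewhere, and $y_v$ to the map that is $(0,1)$ at $v$ and zero elsewhere. Let $\Theta:=\prod_\ell(1+\xi_\ell z_\ell)$. Since $\xi_\ell^2=0$, any two operators $u,u'$ satisfy
\[
1+\xi_\ell(u+u')=(1+\xi_\ell u)(1+\xi_\ell u').
\]
So $\Theta\cdot1\in\Gamma\otimes A$ is the product, over all links $e$, of the elements $\Theta\cdot1\in\Gamma\otimes A_e$. The same identity lets us treat the ends of $e$ as distinct when computing the latter. Its component in $A_e^0$ is $1$, its component in $A_e^1$ is the class of the tuple $((x_i,y_i))_i$, and for a leg its component in $A_e^2$ is $q_e$. Hence all its coordinates, in a homogeneous basis of $A_e$, are available for $e$.

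The coefficient of $\xi_1\cdots\xi_n$ in $\Theta\cdot 1\in\Gamma\otimes A$ is $\tau_Z\cdot1$, which is nonzero. So we can choose an available element for each link such that their product is a nonzero multiple of $\xi_1\cdots\xi_n$. As $\Gamma$ is zero in degrees above $n$, the monomials of higher degree contribute nothing to this product. Thus $\xi_1\cdots\xi_n$ is a linear combination of products of terms, with one term from each link.

Consider one such product, and let $H$ be the spanning subgraph formed by the selected edges. Every leg has positive degree in $H$, and this degree is odd exactly when the leg is in $R$. Let $T$ be the set of vertices in $B\setminus\{r\}$ of odd degree in $H$. The product equals $g_T:=\prod_{v\in T}g_v$ times some factors $y_a+y_b$, each with $a$ and $b$ in the same component of $H$. If $H$ is disconnected, then $B$ meets at least two components, so these factors span a space of dimension less than $|B|-1$. Every linear form in $\Gamma$ has square zero, so in this case the coefficient of $\prod_{v\in B\setminus\{r\}}y_v$ in the product is zero.

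Comparing coefficients of $\prod_{v\in B\setminus\{r\}}y_v$, we see that
\[
\prod_{v\in B\setminus\{r\}}x_v=\prod_{v\in B\setminus\{r\}}(1+g_v)=\sum_{T\subseteq B\setminus\{r\}}g_T
\]
is a linear combination of those $g_T$ that come from connected subgraphs $H$. The $g_T$ are linearly independent, so every $T$ comes from a connected $H$. Take $T=(R\cap B)\setminus\{r\}$. Then every vertex other than $r$ has the required parity in $H$, and so does $r$, since $|R|$ is even.
\end{proof}

\subsection{The module of a spider}

Let $v$ be a head of degree $d$. Let $F_v\subseteq Z$ be the $2$-dimensional space of maps that vanish outside $v$, and let $N_v$ be the tensor product of the $A_e$ over the $d$ links at $v$. We study the $Z$-module
\[
M_v:=\tau_{F_v}N_v,
\]
regraded so that $\tau_{F_v}N_v^i$ lies in degree $i$.

Fix $z\in Z$. For $t\in K^2$, let $z_t$ be formed from $z$ by changing its value at $v$ to $t$. Let $c(t)$ be the number of links $e$ at $v$ with $z_t|_e\ne0$. A leg of $v$ is \emph{split} by $z$ if $z$ takes different values on its two ends other than $v$. Part (c) of the next lemma is the source of the term $s(\cP)$ in the weight function.

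\begin{lemma}\label{lem:spider}
With the notation above, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\tau_{F_v}\cdot1\ne0$ in $N_v$.
\item $h(M_v,z)\ge\min\{d-2,\ \min_tc(t)\}$.
\item If $z$ splits every leg of $v$, then $h(M_v,z)\ge d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F:=F_v$ and $N:=N_v$. A nonzero $f\in F$ is nonconstant on all $d$ links at $v$, so \eqref{eq:kunneth} and \eqref{eq:link} give $h(N,f)\ge d\ge2$. Applying Lemma~\ref{lem:nonvanishing} to the $F$-module $N$ proves (a).

Let $W:=K\oplus F$, a space of dimension $3$, and let $(\mu,f)\in W$ act on $N$ as $\mu z+f$. We identify $z_t$ with the element $(1,f)$ for which $z+f=z_t$. Each nonzero element of $W$ lies in $F$ or is a multiple of some $z_t$, and $h(N,z_t)\ge c(t)$. For each link $e$ at $v$, at most one $t$ has $z_t|_e=0$. Hence
\begin{equation}\label{eq:lines}
h(N,u)\ge d\quad\text{for all $u\in W$ outside finitely many lines through the origin.}
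\end{equation}

By Proposition~\ref{prop:free}(i), we can write $N=P\oplus N'$ as $W$-modules, with $P$ free and $\tau_WN'=0$. The space $\tau_F\Lambda(W)$ has basis $\tau_F,z\tau_F$, so the complex $(\tau_FP,z)$ is exact. Thus we are done if $N'=0$. Otherwise, let $i_0$ be the least degree in which $N'$ is nonzero, and let $T:=(N')^{i_0}$. Then
\[
h(M_v,z)=h(\tau_FN',z)\ge i_0,
\]
so it suffices to bound $i_0$. Note that $h(N',u)=h(N,u)$ for all nonzero $u\in W$.

For (b), suppose that $i_0<d-2$ and that $i_0<c(t)$ for all $t$. Then $h(N',u)>i_0$ for all $u\neq0$, and by \eqref{eq:lines} we have $h(N',u)>i_0+2$ outside finitely many lines. By Lemma~\ref{lem:nonvanishing}, $\tau_W$ is injective on $T$. This contradicts $\tau_WN'=0$.

For (c), we have $c(t)\ge d-1$ for all $t$, so the previous paragraph gives $i_0\ge d-2$. Suppose that $i_0=d-2$. Then $h(N',u)>i_0$ for all $u\ne0$, and $h(N',u)>i_0+1$ outside finitely many lines. So Lemma~\ref{lem:nonvanishing} applies to each plane in $W$, and gives the following.
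\begin{equation}\label{eq:planes}
\text{For every $2$-dimensional subspace $Y\subseteq W$, the operator $\tau_Y$ is injective on $T$.}
\end{equation}
We will find a plane for which this fails.

Let $e$ be a leg with ends $v,a,b$. For all $t\in K^2$ and $f\in F$, we have
\[
\langle z_t|_e,f|_e\rangle_e=\beta_e\bigl(z(a)+z(b),f(v)\bigr).
\]
Since $e$ is split, this is a nonzero linear function of $f$ that does not depend on $t$. As $K$ is infinite, $F$ has a basis $f,f'$ such that none of these $d-1$ functions vanishes at $f$ or at $f'$.

Let $Y$ be a plane spanned by some $z_t$ and one of $f,f'$. For each leg $e$ of $v$, the image of $Y$ in $Q_e$ is a plane on which $\langle\cdot,\cdot\rangle_e$ is nondegenerate. So, as a $Y$-module, $A_e$ is the direct sum of the free module generated by $1$ and the orthogonal complement of that plane. This complement lies in degree $1$ and is killed by $Y$. Let $g$ be the one link at $v$ that is an edge. By Proposition~\ref{prop:free}(ii),
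\begin{equation}\label{eq:split}
N=P_Y\oplus(L_Y\otimes A_g)\qquad\text{as $Y$-modules,}
\end{equation}
where $P_Y$ is free and $L_Y$ is killed by $Y$.

Choose $t$ with $z_t|_g=0$, and put $u:=z_t$. Then $u$ acts as zero on $A_g$. Let
\[
Y_1:=\spn(u,f)\qquad\text{and}\qquad Y_2:=\spn(u+f,f'),
\]
and normalize $\tau_F=ff'$ and $\tau_{Y_2}=(u+f)f'$.

\smallskip\noindent
\emph{Claim: $\tau_FT\subseteq\tau_{Y_2}T$.}
\smallskip

Let $x\in\tau_FT$. Then $x\in fN\cap f'N$. Also $x$ is killed by all of $W$, since $\tau_WN'=0$.

First decompose $x$ by \eqref{eq:split} with $Y=Y_1$. By Proposition~\ref{prop:free}(iii), its first component lies in $\tau_{Y_1}P_{Y_1}=(u+f)fP_{Y_1}$. Its second component lies in $f(L_{Y_1}\otimes A_g)$, which equals $(u+f)(L_{Y_1}\otimes A_g)$. Hence $x\in(u+f)N$.

Now decompose $x$ by \eqref{eq:split} with $Y=Y_2$. Its second component lies in
\[
(u+f)(L_{Y_2}\otimes A_g)\cap f'(L_{Y_2}\otimes A_g)=(L_{Y_2}\otimes f|_g)\cap(L_{Y_2}\otimes f'|_g).
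\]
This space is zero, because $f|_g$ and $f'|_g$ are linearly independent. So $x\in P_{Y_2}$, and Proposition~\ref{prop:free}(iii) gives $x\in\tau_{Y_2}N$. Projecting onto $N'$ and comparing degrees, we get $x\in\tau_{Y_2}T$. This proves the claim.

\smallskip
By the claim and \eqref{eq:planes}, $\tau_{Y_2}^{-1}\tau_F$ is a linear map from $T$ to itself. Since $T\neq0$ and $K$ is algebraically closed, it has an eigenvalue $\alpha$. Then
\[
\tau_F+\alpha\tau_{Y_2}=\bigl(f+\alpha(u+f)\bigr)f'
\]
kills a nonzero element of $T$. The two factors on the right are linearly independent in $W$, which contradicts \eqref{eq:planes}. Hence $i_0\ge d-1$.
\end{proof}

\subsection{Completing the proof}

Let $Z'$ be the space of maps in $Z$ that vanish on all heads, so $Z=Z'\oplus\bigoplus_vF_v$. Consider the $Z'$-module
\[
M:=\bigotimes_{v\text{ a head}}M_v\ \otimes\bigotimes_{e\in E(G[U])}A_e.
\]
No link has two heads among its ends, and $F_v$ acts as zero on the modules of all links not at $v$. So, up to a shift in degree, $M$ is the submodule $(\prod_v\tau_{F_v})A$ of $A$. By Lemma~\ref{lem:spider}(a), the element $m:=(\prod_v\tau_{F_v})\cdot1$ of $M^0$ is nonzero. Since $\tau_Z\cdot1=\tau_{Z'}m$, by Lemma~\ref{lem:encode} it suffices to show that $\tau_{Z'}$ is injective on $M^0$.

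Fix $z\in Z'$, and let $\cQ$ be the partition of $U$ into the level sets of $z$. The maps in $Z'$ that are constant on each part of $\cQ$ form a subspace of dimension $2(|\cQ|-1)$, and $U$ has finitely many partitions. So Lemma~\ref{lem:nonvanishing} finishes the proof once we show that
\begin{equation}\label{eq:goal}
h(M,z)\ge2(|\cQ|-1).
\end{equation}

We extend $\cQ$ to a partition $\cP$ of $V(G)$, by making each vertex of each spider a new singleton part or adding it to a part of $\cQ$. For the spider with head $v$, let $k_v$ be its contribution to the weight. That is, $k_v$ is the number of edges incident with the spider that join different parts, minus twice the number of new parts that it forms, plus $1$ if it is scattered. We place its vertices so that $h(M_v,z)\ge k_v$. Let $d$ be the degree of $v$.

\smallskip
\textbf{Case 1: $z$ splits every leg of $v$.} Make all $d$ vertices of the spider singletons. They are incident with $3(d-1)+1$ edges, so $k_v=(3d-2)-2d+1=d-1$. By Lemma~\ref{lem:spider}(c), $h(M_v,z)\ge k_v$.

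\smallskip
\textbf{Case 2: some leg of $v$ is not split.} Choose $t$ to minimize $c(t)$. If $c(t)\ge d-2$, make $v$ a singleton. Otherwise $z_t$ is constant on some link at $v$, so $z$ takes the value $t$ on some part of $\cQ$, and we add $v$ to that part. Next consider each leg. If two of its ends lie in the same part, add the leg to that part; if not, make it a singleton.

In this way, each link at $v$ contributes $0$ to $k_v$ if all its ends lie in one part, and contributes $1$ otherwise. The spider is not scattered, since a leg that is not split is not a singleton. So $k_v=d-2$ if $v$ is a singleton, and $k_v=c(t)$ if it is not. Thus $k_v=\min\{d-2,c(t)\}$, and Lemma~\ref{lem:spider}(b) gives $h(M_v,z)\ge k_v$.

\smallskip
Let $e_U$ be the number of edges of $G[U]$ that join different parts of $\cQ$. No edge is incident with two spiders, so \eqref{eq:kunneth} and \eqref{eq:link} give
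\[
h(M,z)\ \ge\ e_U+\sum_vk_v\ =\ w_{\cS}(\cP)+2(|\cQ|-1)\ \ge\ 2(|\cQ|-1).
\]
This proves \eqref{eq:goal}. Since $R$ was an arbitrary set of even size, $G$ is collapsible. \qed

\end{document}
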